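# Stability of all noncharacteristic isentropic boundary layers, and nonlinear stability without localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Zumbrun proved that a noncharacteristic boundary layer of a hyperbolic–parabolic system is nonlinearly stable if an Evans condition holds and the perturbation is small in a weighted $H^4$ space. We improve this in two ways. First, we prove the Evans condition for every noncharacteristic layer of the isentropic Navier–Stokes equations, for all $\gamma\ge1$ and all amplitudes. Second, for general systems we show that the Evans condition implies asymptotic stability in the unweighted space $H^2\times H^3$.

## 1. Introduction

### 1.1. Setting

Consider
$$A^0(w)w_t+A(w)w_x=(B(w)w_x)_x+G(w,w_x),\qquad x,t>0,\tag{1}$$
where $w=(w^I,w^{II})\in\mathbb R\times\mathbb R^{n-1}$. A *boundary layer* is a steady solution $\bar w$ with $|\partial_x^j(\bar w-w_+)|\le Ce^{-4\nu x}$ for $j\le4$ and some $\nu>0$. We assume the following.

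* **(S1)** The coefficients are $C^4$. The matrix $A^0$ is symmetric, block diagonal and positive definite. Also $B=\operatorname{diag}(0,B_2)$ with $B_2+B_2^T>0$, and $G=(0,O(|w_x|^2))$.
* **(S2)** $A(w_+)$ is symmetric. The eigenvalues $a_i$ of $((A^0)^{-1}A)(w_+)$ are distinct and nonzero, and none of the eigenvectors $r_i$ lies in $\ker B(w_+)$.
* **(S3)** Either $A^{11}(\bar w)\ge c>0$ (inflow) or $A^{11}(\bar w)\le -c<0$ (outflow).

These follow from the hypotheses of [NZ]. We need neither conservation form nor an entropy. The boundary condition for $W=w-\bar w$ is
$$\Gamma W(0,t)=h(t),$$
where $\Gamma W=W$ for inflow and $\Gamma W=W^{II}$ for outflow. Condition **(D)**, recalled in Section 2, says that the Evans function has no zero in $\operatorname{Re}\lambda\ge0$.

The basic example is
$$\rho_t+(\rho u)_x=0,\qquad(\rho u)_t+(\rho u^2+p)_x=\mu u_{xx},\qquad p=a\rho^\gamma,\tag{2}$$
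with $a,\mu>0$ and $\gamma\ge1$. A layer of (2) is *noncharacteristic* if $u_+\ne0$ and $u_+^2\ne p'(\rho_+)$. Then (S1)–(S3) hold with $w=(\rho,u)$ and $A^0=\operatorname{diag}(p'/\rho,\rho)$. A nonconstant layer is either *compressive* ($\bar u_x<0$) or *expansive* ($\bar u_x>0$).

### 1.2. Previous results

The main theorem of [NZ] states that (D) implies nonlinear stability, with pointwise decay rates. It requires $\|(1+x^2)^{3/4}W_0\|_{H^4}$ to be small, and $h$ to be small and algebraically decaying. The multidimensional extensions [NZ2, N] also use localized data. For general systems (D) can fail [SZ].

For (2), stability has been proved in the following cases:

* small-amplitude layers [MN, KNZ, R, GMWZ];
* expansive inflow layers of any amplitude [MN];
* compressive layers in certain large-amplitude limits, and compressive outflow layers in the characteristic limit [CHNZ];
* certain layers in the standing-shock limit [CHNZ, Z].

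For intermediate compressive layers, [CHNZ] gives numerical evidence when $1\le\gamma\le3$. It lists expansive outflow layers and the characteristic inflow limit as open problems. On this evidence, [NZ, §1.3] suggests that all noncharacteristic isentropic layers are stable. I know of no earlier proof.

### 1.3. New results

**Theorem 1.** *For every $\gamma\ge1$, every noncharacteristic boundary layer of (2) satisfies (D).*

Put $X=H^2(\mathbb R_+)\times H^3(\mathbb R_+)^{n-1}$. Call data $(W_0,h)$ *compatible* if $\Gamma W_0(0)=h(0)$ and $\Gamma W_t(0,0)=h'(0)$, with $W_t$ computed from (1). Unmarked norms are those of $L^2(\mathbb R_+)$.

**Theorem 2.** *Assume (S1)–(S3) and (D). If the data are compatible and*
$$E_0:=\|W_0\|_X+\|h\|_{H^2(0,\infty)}$$
*is small enough, there is a unique global solution $W\in C([0,\infty);X)$ with $W_t^{II}\in L^2(0,\infty;H^2)$. It satisfies*
$$\sup_{t\ge0}\|W\|_X^2+\int_0^\infty\big(\|W_x\|_{H^1}^2+\|e^{-\nu x}W\|^2\big)dt\le CE_0^2,\qquad\lim_{t\to\infty}\|W(t)\|_X=0.$$

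**Corollary.** *Every noncharacteristic boundary layer of (2) is nonlinearly asymptotically stable in $H^2\times H^3$, with no assumption on amplitude, spectrum or localization.*

Theorem 2 asserts no decay rate. Rates for localized data are the subject of [NZ], whose spectral hypothesis Theorem 1 verifies for all these layers. As in [NZ], sonic end states are excluded.

Theorem 1 is proved with explicit Hermitian forms that are monotone along the eigenvalue ODE. We use mass coordinates as in [MN, CHNZ], and the integrated Bresch–Desjardins effective velocity, used for shocks in [VY]. The main new ingredient is the form (12).

Theorem 2 combines a local resolvent bound with an interaction potential for the $L^2$ densities of the characteristic families. The potential is modelled on Glimm's and on its viscous version in [BB].

## 2. The Evans condition

Solve (1) for $w_t$ and linearize about $\bar w$. This gives
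$$Y_t=LY:=\mathsf BY_{xx}-\mathsf AY_x-\mathsf CY,\qquad \mathsf B=\operatorname{diag}(0,\mathsf b).$$
The coefficients converge exponentially to $\mathsf B_+=((A^0)^{-1}B)(w_+)$, $\mathsf A_+=((A^0)^{-1}A)(w_+)$ and $0$. Normalize the eigenvectors by $r_i\cdot A^0(w_+)r_j=\delta_{ij}$, and put
$$l_i=r_i^TA^0(w_+),\qquad D_{ij}=r_i\cdot B(w_+)r_j.$$
By (S1) and (S2), $D_{ii}>0$ and $z\cdot Dz\ge c|Dz|^2$.

With $\mathbf Y=(Y,Y^{II}_x)$, the equation $(\lambda-L)Y=F$ becomes
$$\mathbf Y_x=\mathbb A(x,\lambda)\mathbf Y+\mathbb E(x)F.$$
Let $\mathbb A_+,\mathbb E_+$ be the limits at infinity. We use three standard facts; see [MaZ], [MeZ] and [NZ, §2].

* **(E1)** For $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, the matrix $\mathbb A_+(\lambda)$ has no imaginary eigenvalue. Its stable subspace has dimension $\operatorname{rank}\Gamma$.
* **(E2)** Near $\lambda=0$, it has $n-1$ fast eigenvalues bounded away from $i\mathbb R$. The other $n$ are $\mu_j=-\lambda/a_j+D_{jj}\lambda^2/a_j^3+O(\lambda^3)$, with analytic eigenvectors $(r_j,0)+O(\lambda)$.
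* **(E3)** Locally in $\lambda$, there is a boundedly invertible $\mathbb P(x,\lambda)=I+O(e^{-\nu x})$, analytic in $\lambda$, such that $\mathbf Y=\mathbb PZ$ gives $Z_x=\mathbb A_+Z+\mathbb P^{-1}\mathbb EF$.

For $\lambda\neq0$, let $\mathcal S(\lambda)$ be the space of decaying solutions of $LY=\lambda Y$. Let $\mathcal S(0)$ be its continuation by (E2) and (E3). Each element of $\mathcal S(0)$ satisfies $\mathbf Y\to(r,0)$ for some $r\in\operatorname{span}\{r_j:a_j>0\}$.

The Evans function is the determinant of $Y\mapsto\Gamma Y(0)$ on $\mathcal S(\lambda)$. Thus (D) says that this map is injective whenever $\operatorname{Re}\lambda\ge0$.

## 3. Proof of Theorem 1

Notation introduced in this section is local to it.

### 3.1. Normalization

The mass flux $m_0=\bar\rho\bar u$ is a nonzero constant. Rescale $u,x,t$ by $m_0,\ \mu/m_0,\ \mu/m_0^2$, so that $m_0=\mu=1$. The domain is now $x>0$ for inflow and $x<0$ for outflow. In both cases the subscript $+$ denotes the end state.

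Let $\tau=1/\bar\rho=\bar u$ and $p(\tau)=a\tau^{-\gamma}$. The quantity $k=-dp/d\tau=\gamma a\tau^{-\gamma-1}$ is the inverse square of the Mach number. The profile solves
$$\tau_x=g:=\tau+p(\tau)-c_0,\qquad c_0=\tau_++p(\tau_+),\qquad g_x=(1-k)g.$$
A nonconstant layer therefore has $k_+>1$ for inflow and $k_+<1$ for outflow.

The eigenvalue equations for the density and velocity perturbations $(\varrho,q)$ are
$$\lambda\varrho+j_x=0,\qquad\lambda j+(\tau j+q+k\tau^2\varrho-q_x)_x=0,\qquad j=q/\tau+\tau\varrho.\tag{3}$$
The boundary conditions are $q(0)=0$ and, for inflow, $\varrho(0)=0$. We must show that an element of $\mathcal S(\lambda)$ satisfying them vanishes.

### 3.2. Zero frequency

At $\lambda=0$ both fluxes in (3) are constant.

Consider first supersonic outflow or subsonic inflow. Then the limit of $(\varrho,q)$ at infinity is zero. For supersonic outflow this holds because no characteristic points away from the boundary. For subsonic inflow there is exactly one such characteristic; $j\ne0$ on its eigenvector, whereas $j\equiv j(0)=0$. Both fluxes therefore vanish, so $q_x=(1-k)q$. Hence $q=\varrho=0$.

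For supersonic inflow or subsonic outflow the layer is constant, and $q_x=(1-k)q+\text{const}$. Nonconstant solutions are unbounded on the relevant half-line, so $q=0$ and $\varrho$ is constant. For inflow, $\varrho(0)=0$. For outflow, $(\varrho,0)$ must be a multiple of an acoustic eigenvector, so again $\varrho=0$.

### 3.3. Identities at nonzero frequency

Let $\lambda\ne0$ and $\sigma=\operatorname{Re}\lambda\ge0$. Use the mass coordinate $\xi=\int_0^x dy/\tau(y)$, and write $'=\partial_\xi=\tau\partial_x$. Set
$$b=\frac1\tau,\qquad f=k+b'=k-bg=\frac{(\gamma-1)p+c_0}{\tau}-1>-1.\tag{4}$$
Define
$$V=\frac{\tau j}{\lambda},\qquad v=gV-\tau^2\varrho,\qquad u=gV+q,\qquad\lambda U=q_x-q-k\tau^2\varrho.$$
Using $g_x=(1-k)g$, system (3) becomes
$$V'=v,\qquad U'=u=v+\lambda V,\qquad bu'=\lambda U+u-fv.\tag{5}$$
All these functions decay exponentially at infinity. With $H=U-bv$, we also have
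$$H'=-\lambda H+kv,\qquad bv'=\lambda(H+V)+(1-f)v.\tag{6}$$

Write $\langle y,z\rangle=\operatorname{Re}(y\bar z)$ and set
$$P=\langle U,V\rangle,\qquad S=\langle v,V\rangle,$$
$$\Pi=\frac{|U|^2-|H|^2}{2b}=\langle U,v\rangle-\frac b2|v|^2,\qquad\Delta=\langle U,u\rangle-\Pi.$$
Then
$$\begin{aligned}
P'&=S+\Pi+\tfrac b2|v|^2+\sigma|V|^2,\\
b\Pi'&=(1-f)\Pi+\Delta+\tfrac{kb}2|v|^2+\sigma|H|^2,\\
\Delta'&=|u|^2-\tfrac{k+f}2|v|^2+2\sigma\Pi,\\
bS'&=(1-f)S-\Delta+b\langle u,v\rangle+\tfrac b2|v|^2+\sigma\big(2\langle H,V\rangle+|V|^2\big).
\end{aligned}\tag{7}$$
The first identity is immediate. The second and third follow from
$$(b\Pi)'=\langle U,u\rangle+\sigma|H|^2-k\langle H,v\rangle,\qquad b\langle U,u\rangle'=b|u|^2+\sigma|U|^2+\langle U,u-fv\rangle.$$
The fourth follows from (6) and $\langle\lambda H,V\rangle=2\sigma\langle H,V\rangle-\langle H,u-v\rangle$.

### 3.4. Outflow

By (E1), the decaying solutions form a line. We show that a nonzero one satisfies
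$$K:=|q|^2-|q-\lambda V|^2>0\quad\text{on }(-\infty,0],$$
which excludes $q(0)=0$.

We have $bq'=(1-k)q+\lambda(U+kV)$ and $(\lambda V)'=\lambda(q-\lambda V)+g\lambda V$. Differentiating $K=2\langle q,\lambda V\rangle-|\lambda V|^2$ gives
$$bK'=(1-f)K+|\lambda|^2\big(2P+(1+f)|V|^2\big)+2b\sigma|q-\lambda V|^2.\tag{8}$$
Since $f>-1$, positivity of $K$ persists to the right as long as $P\ge0$.

*Behaviour near $-\infty$.* By (E3), up to a constant factor,
$$(V,v,u,U)=e^{s\xi}\big((1,s,\Lambda,\Lambda/s)+o(1)\big),$$
where $\operatorname{Re}s>0$, $\Lambda=\lambda+s$ and $\Lambda^2=s^2(k_++b_+\Lambda)$. Thus $\operatorname{Re}\Lambda\ge\operatorname{Re}s>0$ and
$$2\arg s=2\arg\Lambda-\arg(k_++b_+\Lambda).$$
If $\Lambda$ is not real, the last argument lies strictly between $0$ and $\arg\Lambda$, so $|\arg s|<|\arg\Lambda|$. If $\Lambda$ is real, then so is $s$, and $\lambda>0$. In either case $|\Lambda|>|s|$, so $K>0$ near $-\infty$. Also $U/v\to b_++k_+/\Lambda$, so $\Pi>0$ near $-\infty$.

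*Compressive or constant layers.* Here $k'\ge0$, and
$$\Big(P-\frac{|V|^2}2-\frac{|H|^2}{2k}\Big)'=b|v|^2+\sigma\Big(|V|^2+\frac{|H|^2}k\Big)+\frac{k'}{2k^2}|H|^2\ge0.$$
Hence $P\ge0$ everywhere, and (8) gives $K(0)>0$.

*Expansive layers.* Here $g>0$ and $f<k<k_+<1$. Let $(-\infty,\xi_1)$, with $\xi_1\le0$, be the maximal interval on which $K>0$ and $\Pi>0$. On it, (7) gives
$$(P-\tfrac12|V|^2)'>0,\qquad\Delta'\ge|u|^2-|v|^2=K+2\sigma g|V|^2>0.$$
So $P,\Delta>0$ there. It follows that $bK'\ge(1-f)K$ and $b\Pi'\ge(1-f)\Pi$, so $K$ and $\Pi$ are still positive at $\xi_1$. Therefore $\xi_1=0$ and $K(0)>0$.

### 3.5. Expansive or constant inflow

For inflow, $V=v=u=0$ at $\xi=0$. The expansive case is due to [MN]; we include the short argument. By (4), $f'\le0$ and $f\ge k_+>0$. From (5),
$$\Big(\langle bu'+fv,u\rangle-\tfrac12|u|^2-\tfrac f2|v|^2\Big)'=b|u'|^2+\sigma(|u|^2+f|v|^2)-\tfrac{f'}2|v|^2.$$
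Integration gives $u=0$. Then $V'=-\lambda V$ and $V(0)=0$, so the solution vanishes.

### 3.6. Compressive inflow

Now $\tau$ decreases to $\tau_+$. Let
$$\bar k=\frac{p(\tau_+)-p(\tau)}{\tau-\tau_+},\qquad m=\bar k-1,$$
so that $\bar k$ is the mean of $k$ over $[\tau_+,\tau]$. Since $g=-m(\tau-\tau_+)<0$, we have $1<\bar k\le k_+$, and
$$f=k+m(1-\tau_+/\tau),\qquad b\bar k'=m(\bar k-k)\ge0.\tag{9}$$

We use three properties of the pressure law:
$$2\bar k\le k+k_+,\qquad\bar k\le k_+\tau_+/\tau,\qquad kk_+\le\bar k^2.\tag{10}$$
The first follows from convexity of $k$. The second follows by averaging $k(y)\le k_+\tau_+^2/y^2$. For the third, $k(y)^{-1/2}$ is convex because $\gamma\ge1$, so it lies below its chord. The mean of the inverse square of that chord is $\sqrt{kk_+}$.

Put $d=k_++1$ and define the weights
$$\alpha=\frac bm,\qquad\chi=\frac{\bar k+1}d,\qquad\theta=\chi\alpha=\frac{b+2\alpha}d,\qquad\ell=\frac{k_+-k}d.$$
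Define $\beta$ by
$$b\beta'=\theta-\alpha,\qquad\beta(\infty)=\tfrac12\alpha(\infty).$$
This is possible because $\theta-\alpha$ decays exponentially. All the weights are bounded. From (9),
$$b\alpha'=(f-\bar k)\alpha=(f-1)\alpha-b,\qquad b\theta'=(f-1)\theta-b(1-\ell).\tag{11}$$

Consider
$$Q=P+\alpha\Pi+\beta\Delta+\theta S+\big(\sigma\chi\beta-\tfrac12\ell\big)|V|^2.\tag{12}$$
Differentiate using (7). By (11) and the equation for $\beta$, the terms in $\Pi$, $\Delta$ and $S$ that carry no factor $\sigma$ cancel. In the terms with a factor $\sigma$, use
$$2b\Pi=|U|^2-|H|^2,\qquad bS=\langle U-H,V\rangle,\qquad\theta+b\chi\beta'=\chi^2\alpha.$$
The result is
$$Q'=\mathcal Q+\frac{k'}{2d}|V|^2+\frac\sigma b\Big((\alpha-\beta)|H+\chi V|^2+\beta|U+\chi V|^2\Big)+\sigma(1+\beta\chi')|V|^2,\tag{13}$$
where
$$\mathcal Q=\beta|u|^2+\theta\langle u,v\rangle+\tfrac12\big(b+k\alpha+\theta-(k+f)\beta\big)|v|^2.$$

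**Lemma 3.** *We have $0<\theta/2\le\beta\le k_+\alpha/d<\alpha$, and $\mathcal Q$ is positive definite in $(u,v)$.*

*Proof.* By (9)–(11), and since $f\ge k$ and $b'\ge0$,
$$d\,b\,(\beta-\theta/2)'=-\alpha(k_++f-2\bar k)-\tfrac12bb'\le0,$$
$$d\,b\,(\beta-k_+\alpha/d)'=\alpha\big(\bar k+mk_+\tau_+/\tau-kk_+\big)\ge\alpha(\bar k+m\bar k-\bar k^2)=0.$$
At infinity, $\beta-\theta/2$ tends to zero and $\beta-k_+\alpha/d$ has a negative limit. This proves the bounds on $\beta$.

It remains to show $\delta(\beta)>0$, where
$$\delta(y)=2y\big(b+k\alpha+\theta-(k+f)y\big)-\theta^2.$$
Since $\delta$ is concave, it suffices to check the two bounds on $\beta$.

At the lower bound, $\theta\le\alpha$ and $f\le k+m$ give
$$\delta(\theta/2)=\theta\big(b+k\alpha-\tfrac12\theta(k+f)\big)\ge\tfrac12\theta b>0.$$

At the upper bound,
$$(d/\alpha)^2\,\delta(k_+\alpha/d)=2k_+(J+\bar k+1)-(\bar k+1)^2,$$
where, by (9) and (10),
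$$J=d(m+k)-k_+(k+f)=m\Big(1+\frac{k_+\tau_+}\tau\Big)-k(k_+-1)\ge\frac{\bar k^2}{k_+}-1.$$
Therefore $(d/\alpha)^2\delta(k_+\alpha/d)\ge\bar k^2-1+2\bar k(k_+-1)>0$. ∎

Since $k',\chi'\ge0$, (13) and Lemma 3 give $Q'\ge\mathcal Q$. The boundary conditions give $Q(0)=0$, and decay gives $Q(\infty)=0$. Hence $u=v=0$, and the solution vanishes. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Put $X_0=H^1\times L^2$ and $X_1=H^1\times H^2$. Let $\|\cdot\|_T$ be the norm of $L^2(\mathbb R_+\times(0,T))$. Constants implicit in $\lesssim$ are independent of $T$ and of the parameter $\varepsilon$ introduced below.

### 4.1. Two linear estimates

The first is a damping estimate of the Kawashima–Goodman type used in [NZ]. Consider
$$Y_t-LY+(\alpha Y^I_x,0)=F,\qquad\Gamma Y(0,t)=h(t),\tag{14}$$
where the scalar $\alpha$ is small in $L^\infty_tW_x^{1,\infty}$.

**Lemma 4.** *There is a quadratic form $\mathcal E(Y)\simeq\|Y\|_{H^1}^2$ such that*
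$$\tfrac d{dt}\mathcal E(Y)+c\big(\|Y\|_{X_1}^2+\|Y_t\|^2\big)\le C\big(\|Y\|^2+\|F\|_{X_0}^2+|h'|^2\big).$$

*Proof.* Write $Y=(\phi,\psi)$, $\mathsf a=\mathsf A^{11}+\alpha$ and $\zeta=\phi_x+\mathsf A^{12}\mathsf b^{-1}\psi$. Differentiate the first equation and eliminate $\psi_{xx}$ with the second:
$$\zeta_t+(\mathsf a\zeta)_x+d_0\zeta=O\big(|Y|+|\psi_x|+e^{-\nu x}|\zeta|+|F^I_x|+|F^{II}|\big).$$
Here $d_0=(A^{12}B_2^{-1}A^{21}/A^0_{11})(w_+)$. It is positive, because (S2) gives $A^{21}=(A^{12})^T\ne0$ at $w_+$.

Multiply by $m\zeta$, where $m=\exp(\operatorname{sgn}(\mathsf a)C_1e^{-\nu x})$. For large $C_1$, the derivative of the weight absorbs all terms $O(e^{-\nu x})m\zeta^2$. For outflow the boundary term has a favourable sign. For inflow the first equation gives
$$|\zeta(0)|\lesssim|h'|+|Y(0)|+|\psi_x(0)|+|F^I(0)|.$$
Thus
$$\tfrac d{dt}\int m\zeta^2+c\|\zeta\|^2\lesssim\mathcal R:=\|Y\|^2+\|\psi_x\|^2+|Y(0)|^2+|\psi_x(0)|^2+\|F\|_{X_0}^2+|h'|^2.$$
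Multiplying the second equation by $-A^0_{22}(\bar w)\psi_{xx}$ gives
$$\tfrac d{dt}\int A^0_{22}\psi_x\cdot\psi_x+c\|\psi_{xx}\|^2\lesssim\|\zeta\|^2+\mathcal R.$$

Add a large multiple of the first inequality to the second. Interpolation absorbs $\|\psi_x\|^2$ and the traces, at the cost of $C\|Y\|^2$. The equation bounds $\|Y_t\|$. Finally, add a large multiple of $\|Y\|^2$ to the energy, using $\frac d{dt}\|Y\|^2\le2\|Y\|\|Y_t\|$. ∎

Let $\pi_-=\sum_{a_j<0}r_jl_j$ be the projection onto the waves moving toward the boundary. The next estimate requires integrability only of that part of the source.

**Lemma 5.** *Assume (D). For $\operatorname{Re}\lambda>0$, the operator $\lambda-L$ with boundary condition $\Gamma Y(0)=0$ is invertible on $L^2$. Uniformly in $\lambda$,*
$$\|(1+x)^{-2}(\lambda-L)^{-1}F\|\lesssim\|F\|_{X_0}+\|\pi_-F\|_{L^1}.$$

*Proof.* Use (E3). Integrate the unstable components $Z_u$ from infinity. By (D), the boundary condition determines the stable components at zero, with $|Z_s(0)|\lesssim|Z_u(0)|$. This bound is locally uniform in $\operatorname{Re}\lambda\ge0$, including near zero. Integrate $Z_s$ from $x=0$. This proves invertibility, and gives $\|Y\|\lesssim\|F\|$ on compact sets of frequencies that avoid zero.

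For large $|\lambda|$, apply Lemma 4 to the real and imaginary parts of $e^{\lambda t}Y$. It gives $|\lambda|^2\|Y\|^2\lesssim\|Y\|^2+\|F\|_{X_0}^2$, which suffices.

Near zero, (E2) gives $-\operatorname{sgn}(a_j)\operatorname{Re}\mu_j\ge c|\lambda|^2$. At $\lambda=0$, the $j$th slow coordinate of the limiting system is
$$a_j^{-1}l_j(\mathsf A_+Y-\mathsf B_+Y_x).$$
Indeed, this is a first integral and equals $\delta_{ij}$ on $(r_i,0)$. Its value on $\mathbb E_+F$ is $l_jF/a_j$. Hence, for $a_j<0$,
$$|Z_j(x)|\lesssim\int_x^\infty e^{-c|\lambda|^2(y-x)}\big(|l_jF|+(|\lambda|+e^{-\nu y})|F|\big)dy\lesssim\|\pi_-F\|_{L^1}+\|F\|.$$
The fast unstable components are $O(\|F\|)$, and $|Z_s(x)|\lesssim|Z_u(0)|+\int_0^x|F|$. So
$$|Y(x)|\lesssim(1+x)^{1/2}\big(\|\pi_-F\|_{L^1}+\|F\|\big),$$
which proves the lemma. ∎

### 4.2. Reduction to low-order norms

The perturbation satisfies
$$W_t-LW=\mathcal N=F-(\alpha W^I_x,0),\tag{15}$$
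where $\alpha=(A^{11}/A^0_{11})(\bar w+W)-(A^{11}/A^0_{11})(\bar w)$. The Taylor remainders satisfy
$$\begin{aligned}
F^I&=O\big(|W||W_x^{II}|+e^{-4\nu x}|W|^2\big),\\
F^{II}&=O\big(|W|(|W_x|+|W^{II}_{xx}|)+|W_x|^2+e^{-4\nu x}|W|^2\big),
\end{aligned}$$
and $F^I$ does not involve $W_x^I$.

Define $N=N(T)$ by
$$N^2=\sup_{t\le T}\|W\|_X^2+\int_0^T\big(\|e^{-\nu x}W\|^2+\|W_x\|_{X_1}^2+\|W_t\|_{X_1}^2\big)dt.$$
We assume throughout that $N$ is small. The product rule and $H^1\subset L^\infty$ give
$$\|\mathcal N\|_{L^2(0,T;X_0)}+\|F_t-(\alpha_tW_x^I,0)\|_{L^2(0,T;X_0)}\lesssim N^2.\tag{16}$$
From the equation, and from solving it for $W_x^I$ and $W_{xx}^{II}$ and differentiating,
$$\begin{aligned}
|W_t|&\lesssim|W^{II}_{xx}|+|W_x|+e^{-\nu x}|W|,\\
|W_{xx}|+|W_{xxx}^{II}|&\lesssim|W_{tx}|+|W_t|+|W_x|+e^{-\nu x}|W|.
\end{aligned}\tag{17}$$

Local existence and uniqueness for small compatible data follow from the standard iteration. Problem (14) is solved by alternating between its scalar transport equation and its parabolic Dirichlet problem on short time intervals. One then iterates (15), evaluating $\alpha$ and $F$ at the preceding iterate. Lemma 4 for $W$ and $W_t$, with (16) and (17), bounds the iterates. Lemma 4 for differences gives contraction in $C_tH^1\cap L^2_tX_1$. The solution continues as long as $\|W\|_X$ stays small.

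Since $N$ is continuous and $N(0)\le E_0$, global existence and the bound in Theorem 2 follow once we prove
$$N\lesssim E_0+N^{5/4}.\tag{18}$$

Put
$$N_0=\sup_{t\le T}\|W\|+\|W_x\|_T+\|e^{-\nu x}W\|_T.$$
Apply Lemma 4 to $Y=W_t$. Use (16), (17) and the interpolation bound $\sup\|W_x\|+\|W^{II}_{xx}\|_T\lesssim(N_0N)^{1/2}$. This gives
$$N\lesssim E_0+N^2+N_0.\tag{19}$$

### 4.3. The interaction estimate

Let $u_i=l_iW$ and $u=(u_1,\dots,u_n)$. Expanding (1) about $w_+$ gives
$$\partial_tu_i+a_i\partial_xu_i-(Du_{xx})_i=\Phi_i=\sum_{j,k}c_{ijk}u_j\partial_xu_k+\partial_xR_i+S_i.\tag{20}$$
The $c_{ijk}$ are constants, and
$$\begin{aligned}
|R|&\lesssim(|u|+e^{-4\nu x})|u_x|,\\
|S|&\lesssim|u|^2|u_x|+|u_x|^2+e^{-4\nu x}(|u|+|u_x|),\\
|\Phi|&\lesssim(N+e^{-4\nu x})(|u_x|+|u_{xx}|)+e^{-4\nu x}|u|.
\end{aligned}$$

Put $\iota=\sum_{i\ne j}|u_iu_j|$. Let $\Theta\in C^2(\mathbb R)$ satisfy $\Theta(0)=\Theta'(0)=0$ and $|\Theta''|\le1$. The term $\Theta'(u_i)u_j\partial_xu_k$ equals:

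* $O(\iota|u_x|)$, if $j\ne i$;
* $\partial_x(\Theta'(u_i)u_iu_k)+O(\iota|u_x|)$, if $j=i\ne k$;
* $\partial_x\int_0^{u_i}s\Theta'(s)\,ds$, if $j=k=i$.

Multiplying (20) by $\Theta'(u_i)$ therefore gives
$$\partial_t\Theta(u_i)+\partial_xJ_i+\Theta''(u_i)\,\partial_xu_i\,(Du_x)_i=\Sigma_i,\tag{21}$$
where, uniformly in $\Theta$,
$$\begin{aligned}
J_i&=a_i\Theta(u_i)+O(u_i^2|u|+|u_i||u_x|),\\
|\Sigma_i|&\lesssim\iota|u_x|+|u|^3|u_x|+|u||u_x|^2+e^{-4\nu x}(|u|^2+|u_x|^2).
\end{aligned}$$
Since $\|u\|_\infty^2\le2\|u\|\|u_x\|$, we have $\iint|u|^3|u_x|\lesssim N^4$. The trace inequality gives $\int_0^T|J_i(0,t)|\,dt\lesssim N^2$.

**Lemma 6.** $\|\iota\|_T\lesssim N^2$.

*Proof.* Take $\Theta(s)=s^2/2$ and $e_i=u_i^2/2$. Then $\partial_te_i+\partial_xJ_i=s_i$ with $\iint|s_i|\lesssim N^2+N\|\iota\|_T$. For $a_i>a_j$,
$$\frac d{dt}\iint_{0<x<y}e_i(x)e_j(y)\,dx\,dy=-\int(J_ie_j-J_je_i)\,dx+O(N^2)\big(|J_i(0)|+\|s_i\|_{L^1}+\|s_j\|_{L^1}\big).$$
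The double integral is $O(N^4)$, and
$$J_ie_j-J_je_i=(a_i-a_j+O(N))e_ie_j+O(\iota|u||u_x|).$$
Integrating in time and summing over pairs gives $\|\iota\|_T^2\lesssim N^4+N^2\|\iota\|_T$. ∎

### 4.4. Estimates away from the boundary

For $0<\varepsilon\le1$, set
$$\omega=1-e^{-\varepsilon x},\qquad\eta=N+\sqrt\varepsilon,\qquad K=\|\sqrt{\omega'}\,u\|_T,\qquad K_-=\|\sqrt{\omega'}\,\pi_-W\|_T.$$
Note that $\omega(0)=0$, $\omega'\le\varepsilon$ and $\omega e^{-4\nu x}\lesssim\varepsilon e^{-2\nu x}$. In this subsection, space-time integrals run up to an arbitrary time $t\le T$.

Multiply (21), with $\Theta=s^2/2$, by $\omega$. By Lemma 6,
$$\Big[\tfrac12\int\omega u_i^2\Big]_0^t-\frac{a_i}2\iint\omega'u_i^2+\sum_jD_{ij}\iint\omega\,\partial_xu_i\,\partial_xu_j=O\big(\eta N^2+NK^2+\sqrt\varepsilon KN\big).\tag{22}$$
The first and third terms on the left are $O(N^2)$. Since every $a_i\ne0$, it follows that
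$$K\lesssim N.\tag{23}$$
The right side of (22) is thus $O(\eta N^2)$.

We next show that the terms with $j\ne i$ are small. Multiply (20) by $-(\omega\partial_xu_i)_x$ and sum over $i$. Using $z\cdot Dz\ge c|Dz|^2$, $\|\Phi\|_T\lesssim N$ and $\|\omega\Phi\|_T\lesssim\eta N$, we get
$$\sup_{t\le T}\|\sqrt\omega\,u_x\|^2+\|\sqrt\omega\,Du_{xx}\|_T^2\lesssim E_0^2+\eta N^2.\tag{24}$$
Also, by (20),
$$\frac d{dt}\int\omega u_i\partial_xu_j=(a_j-a_i)\int\omega\,\partial_xu_i\,\partial_xu_j-\int\omega'u_i\partial_tu_j+O\big(\|u_x\|\,\|\omega(Du_{xx}+\Phi)\|\big).$$
Integrate in time and use (23) and (24). For $i\ne j$,
$$\Big|\iint\omega\,\partial_xu_i\,\partial_xu_j\Big|\lesssim M^2,\qquad M^2:=N(E_0+\sqrt\eta\,N).$$

Return to (22). We have $D_{ii}>0$, and the second term is nonnegative when $a_i<0$. Therefore
$$K_-\lesssim M,\qquad\sup_{t\le T}\|\sqrt\omega\,u\|+\|\sqrt\omega\,u_x\|_T\lesssim M+K,\tag{25}$$
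where
$$M\lesssim\varepsilon^{1/8}N+\varepsilon^{-1/8}E_0+N^{5/4}.\tag{26}$$

### 4.5. Estimates near the boundary

Remove the data by setting
$$W^\sharp=e^{-t}W_0(x)+e^{-x}\Gamma^T\big(h(t)-e^{-t}h(0)\big),\qquad V=e^{-\varepsilon x}(W-W^\sharp).$$
Then $V$ has zero initial and boundary data. Introduce the Hilbert norm
$$\|F\|_{(\varepsilon)}^2=\|F\|_{X_0}^2+\varepsilon^{-1}\|e^{\varepsilon x/2}\pi_-F\|^2.$$
By Cauchy–Schwarz, it dominates the right side of Lemma 5, uniformly in $\varepsilon$.

Extend $V$ by even reflection about $t=T$ and by zero for $t>2T$, and take Laplace transforms. By Lemma 5, $(1+x)^{-2}(\lambda-L)^{-1}$ is a bounded analytic multiplier on the right half-plane. By the Paley–Wiener and Plancherel theorems, it defines a bounded causal operator on $L^2$ in time. Hence
$$\|(1+x)^{-2}V\|_T^2\lesssim\int_0^T\|V_t-LV\|_{(\varepsilon)}^2\,dt.$$

Now
$$(\partial_t-L)(e^{-\varepsilon x}W)=e^{-\varepsilon x}\big(\mathcal N-\varepsilon\mathsf AW+2\varepsilon\mathsf BW_x-\varepsilon^2\mathsf BW\big),$$
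and $\pi_-\mathsf AW=\mathsf A_+\pi_-W+O(e^{-\nu x}|W|)$. By (16), (23), (25) and (26),
$$\begin{aligned}
\|(1+x)^{-2}e^{-\varepsilon x}W\|_T&\lesssim\varepsilon^{-1/2}(E_0+N^2)+K_-+\sqrt\varepsilon N\\
&\lesssim\varepsilon^{1/8}N+\varepsilon^{-1/2}(E_0+N^{5/4}).
\end{aligned}\tag{27}$$

### 4.6. Closing the estimate

Call a quantity *negligible* if, for every $\kappa>0$, it is at most $\kappa N+C_\kappa(E_0+N^{5/4})$, with $C_\kappa$ independent of $T$ and of the solution.

Fix $\delta>0$ and put $y=e^{-\delta x}W$. For $\varepsilon\le\delta/2$ we have $e^{-\delta x}\le C_\delta(1+x)^{-2}e^{-\varepsilon x}$. Taking $\varepsilon$ small in (27) shows that $\|y\|_T$ is negligible. By (23),
$$\|y\|_T+\|y_{xx}\|_T+\|y_t\|_T\le C_\delta N.$$
The inequalities
$$\|y_x\|_T^2\lesssim\|y\|_T(\|y\|_T+\|y_{xx}\|_T),\qquad\sup_{t\le T}\|y\|^2\le E_0^2+2\|y\|_T\|y_t\|_T$$
then show that $\|e^{-\delta x}W_x\|_T$ and $\sup\|e^{-\delta x}W\|$ are negligible too. This holds for every fixed $\delta>0$. In particular, $K$ is negligible for each fixed $\varepsilon$.

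Since $1=\omega+e^{-\varepsilon x}$, estimates (25) and (26) now give
$$N_0\le C\varepsilon^{1/8}N+Z_\varepsilon,$$
where $C$ is independent of $\varepsilon$ and $Z_\varepsilon$ is negligible. Insert this in (19). Choose first $\varepsilon$ and then $\kappa$ small, and absorb. This proves (18). The solution is therefore global, with $N(\infty)\lesssim E_0$.

### 4.7. Convergence

The function $\|W_x\|^2$ and its derivative are integrable in time. Hence $\|W_x\|\to0$ and $\|W\|_\infty\to0$. Likewise $\mathcal E(W_t)$ is integrable, and by Lemma 4 its derivative is bounded above by an integrable function. Hence $\|W_t\|_{H^1}\to0$. By (17), it remains to show that $\|W\|\to0$.

In (21) take
$$\Theta_\kappa(s)=\kappa\big(\sqrt{\kappa^2+s^2}-\kappa\big).$$
Then $0\le\Theta_\kappa''\le1$ and $\Theta_\kappa(s)\le\min(s^2/2,\kappa|s|)$. Also $\Theta_\kappa(s)\ge s^2/3$ for $|s|\le\kappa$.

By Lemma 6, the source, dissipation and boundary flux in (21) have integrable majorants independent of $\kappa$. Integrating from $T$ to $t$ and using $\|u(t)\|_\infty\to0$, we obtain
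$$\tfrac13\limsup_{t\to\infty}\|u_i(t)\|^2\le\int\Theta_\kappa(u_i(x,T))\,dx+o(1),$$
where $o(1)\to0$ as $T\to\infty$, uniformly in $\kappa$. Let $\kappa\to0$, using dominated convergence, and then let $T\to\infty$. This gives $\|u_i(t)\|\to0$ and proves Theorem 2. ∎

The Corollary follows from Theorems 1 and 2.
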